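\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{X}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\nnd}{\mathbb{S}^{+}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Equivalence and Convergence Theorems\\
for Approximate Polynomial Optimal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the guarantees obtained by De Castro,
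Gamboa, Henrion, Hess and Lasserre for the moment-sum-of-squares hierarchy in
optimal design: the solution of each relaxation is characterized by a
sum-of-squares certificate, and these solutions converge to the moments of an
optimal design. The hypotheses are the original ones. We invoke neither
Putinar's theorem nor the Karush-Kuhn-Tucker conditions. Convergence comes from
a Rayleigh quotient argument, in which $n+1$ successive minimizations over
positive functionals in $n$ variables end at a point of the design space.
Uniqueness, nonsingularity and the optimality conditions all come from the
tangent line inequality for a concave function of one variable.
\end{abstract}

\section{Introduction}

\subsection{Convex design theory}
An approximate design tells an experimenter where to observe a regression model,
and in which proportions. It is a finitely supported probability measure $\mu$
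on a design space $\K\subset\R^n$. If the regression functions form the column
vector $\mathbf F$ of length $N$, the precision of the design is described by
its \emph{information matrix} $\int\mathbf F\mathbf F^\top d\mu$, an element of
the cone $\nnd_N$ of positive semidefinite matrices. An optimal design maximizes
one of Kiefer's criteria
\[
\phi_q(M):=\Big(\frac1N\tr(M^q)\Big)^{1/q}\quad(q\neq0),
\qquad \phi_0(M):=\det(M)^{1/N},
\]
where $\phi_q(M):=0$ if $M$ is singular and $q\le0$. Being a power mean of the
eigenvalues, $\phi_q$ is continuous on $\nnd_N$. We fix $q\in(-\infty,1)$
throughout, and refer to \cite{kiefer,pukelsheim} for the general theory.

For polynomial regression the information matrix is linear in the moments of
$\mu$. De Castro, Gamboa, Henrion, Hess and Lasserre \cite{DGHHL} replace the
set of moment vectors by a decreasing sequence of semidefinite outer
approximations. Their main results are an equivalence theorem for each
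relaxation \cite[Theorem~3]{DGHHL} and the convergence of the hierarchy
\cite[Theorem~4]{DGHHL}.

\subsection{Contribution}
We reprove both results in full (Theorems~\ref{th-sdp} and~\ref{th-asym}),
together with the classical equivalence theorem on which they rest
(Theorem~\ref{th-ideal}). Beyond calculus and linear algebra, we use only
separation and Carath\'eodory's theorem in finite dimension, and the diagonal
extraction of subsequences. There are two simplifications.

The main one concerns convergence. The proof in \cite{DGHHL} extracts a limit of
the relaxed solutions, and then obtains a representing measure from Putinar's
theorem \cite{putinar}, which carries the difficulty. That theorem has been
proved through the spectral theorem for commuting operators \cite{putinar},
through real algebra \cite{jacobi}, through P\'olya's theorem
\cite{schweighofer}, and through pure states \cite{BSS}; see also
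\cite{schmudgen}. The last approach, due to Burgdorf, Scheiderer and
Schweighofer, is the closest to ours. It takes an extreme positive functional
$L$, provided by the Krein-Milman theorem, and shows that $L$ is multiplicative
by splitting it as $L(u\,\cdot)+L((1-u)\,\cdot)$. As a nonconstant polynomial $u$
and $1-u$ are never both sums of squares, the positivity of the pieces requires
a further step, a polynomial approximation of a square root. In
Lemma~\ref{lem-key} nothing is split or approximated. We take a
\emph{minimizing} functional, perturb it by the single square $(1+th)^2$, and
read multiplicativity from the coefficient of $t$.

The second simplification concerns optimality. The proof in \cite{DGHHL} goes
through Slater's condition, the Karush-Kuhn-Tucker conditions and the gradients
of $\phi_q$, and takes uniqueness and nonsingularity of the optimum from
\cite{pukelsheim}. Lemma~\ref{lem-opt} replaces all of this by one trace
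inequality, and differentiates no matrix function.

Several ingredients are borrowed. Reweighting a positive functional by a square
is a standard tool for rounding sum-of-squares relaxations \cite{BKS14,BKS17}.
The perturbation is the one that shows a minimizer of a Rayleigh quotient to be
an eigenvector, and iterating it imitates the construction of a common
eigenvector of commuting symmetric matrices. We have not seen these ideas
combined into a proof of Putinar's theorem. The trace inequality is Klein's,
with its usual proof \cite{carlen}, and varying a design along a segment goes
back to the first equivalence theorems \cite{KW,kiefer}. Lemma~\ref{lem-basic}
is well known, see \cite{LN,PS,schweighofer}; we prove it so that no step is
left to a citation.

\subsection{Outline of the paper}
Section~\ref{sec-moments} defines the outer approximations and shows that they
shrink to the set of moment vectors. Section~\ref{sec-opt} characterizes the
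maximizer of $\phi_q$ on a compact convex set. The theorems are stated and
deduced in Section~\ref{sec-main}.

\section{Polynomial designs and moments}\label{sec-moments}

\subsection{The design space}
Let $\R[x]_k$ be the space of real polynomials of degree at most $k$ in
$x=(x_1,\dots,x_n)$, and let $\vv_k(x):=(x^\alpha)_{|\alpha|\le k}$ be the column
of its $\binom{n+k}{n}$ monomials. We consider a design space
\[
\K:=\{x\in\R^n: g_j(x)\ge0,\ j=1,\dots,m\}
\]
with nonempty interior, where the $g_j$ are nonzero polynomials and
$g_1=R^2-\|x\|^2$ for some $R>0$. These are the assumptions of
\cite[Section~4.3]{DGHHL}, where $R=1$. We fix a degree $d\in\N$ and, until
Section~\ref{sec-general}, take $\mathbf F=\vv_d$ and $N=\binom{n+d}{n}$.

Put $g_0:=1$ and $r_j:=\lceil\deg(g_j)/2\rceil$. Let $Q_k\subseteq\R[x]_{2k}$ be
the cone of finite sums of polynomials $g_jh^2$, where $0\le j\le m$, $r_j\le k$
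and $h\in\R[x]_{k-r_j}$. Let $Q:=\bigcup_kQ_k$. The elements of $Q$ are
nonnegative on $\K$, and $h^2Q\subseteq Q$ for every polynomial $h$.

\subsection{Moment vectors and their approximations}
Consider the sets of normalized positive functionals
\begin{align*}
S_k&:=\{L:\R[x]_{2k}\to\R\text{ linear}\ :\ L(1)=1,\ L\ge0\text{ on }Q_k\},\\
S&:=\{L:\R[x]\to\R\text{ linear}\ :\ L(1)=1,\ L\ge0\text{ on }Q\},
\end{align*}
with the topology of pointwise convergence. Functionals act entrywise on vectors
and matrices. The set of moment vectors and its approximation of order
$\delta\in\N=\{0,1,\dots\}$ are
\[
Y:=\Big\{\int\vv_{2d}\,d\mu:\ \mu\text{ a probability measure on }\K\Big\},
\qquad
Y_\delta:=\{L(\vv_{2d}):L\in S_{d+\delta}\}.
\]
They are convex, and $Y\subseteq\dots\subseteq Y_1\subseteq Y_0$. A vector
$\y=(y_\alpha)_{|\alpha|\le2d}$ defines the functional
$L_\y:x^\alpha\mapsto y_\alpha$ on $\R[x]_{2d}$ and the \emph{moment matrix}
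$M_d(\y):=L_\y(\vv_d\vv_d^\top)$.

Nonnegativity of $L$ on $Q_k$ says exactly that the moment and localizing
matrices $L(g_j\vv_{k-r_j}\vv_{k-r_j}^\top)$ are positive semidefinite. So, in
the notation of \cite{DGHHL}, $Y$ and $Y_\delta$ are the sections $y_0=1$ of
$\mathcal M_{2d}(\K)$ and $\mathcal M^{\mathsf{SDP}}_{2(d+\delta)}(\K)$, and
$\mathcal P^{\mathsf{SOS}}_{2(d+\delta)}(\K)=Q_{d+\delta}\cap\R[x]_{2d}$.

\begin{lem}\label{lem-basic}
Let $k\in\N$.
\begin{enumerate}[label=\alph*)]
\item A linear functional $L$ that is nonnegative on $Q_k$ satisfies
$|L(x^\alpha)|\le R^{|\alpha|}L(1)$ for $|\alpha|\le2k$. Consequently the sets
$S_k$, $S$ and $Y_\delta$ are compact.
\item A polynomial $f\in\R[x]_{2k}$ lies in $Q_k$ if and only if $L(f)\ge0$ for
all $L\in S_k$.
\end{enumerate}
\end{lem}

\begin{proof}
a) For $|\beta|<k$ we have
$x^{2\beta}(R^2-x_i^2)=g_1x^{2\beta}+\sum_{l\ne i}(x^\beta x_l)^2\in Q_k$. By
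induction, $0\le L(x^{2\beta})\le R^{2|\beta|}L(1)$ for $|\beta|\le k$. Write
$\alpha=\beta+\gamma$ with $|\beta|,|\gamma|\le k$. The bound follows from the
Cauchy-Schwarz inequality $L(x^\alpha)^2\le L(x^{2\beta})L(x^{2\gamma})$. Thus
$S_k$ and $S$ are closed subsets of a finite or countable product of compact
intervals, and $Y_\delta$ is a continuous image of $S_{d+\delta}$.

b) The elements of $Q_k$ are the polynomials
$u=\sum_jg_j\vv_{k-r_j}^\top G_j\vv_{k-r_j}$ with $G_j\succcurlyeq0$, and
\[
\int_\K u\,dx=\sum_j\tr(G_jW_j),\qquad
W_j:=\int_\K g_j\vv_{k-r_j}\vv_{k-r_j}^\top dx.
\]
Each $W_j$ is positive definite because $\K$ has nonempty interior. Hence the
$G_j$ stay bounded along any convergent sequence in $Q_k$, and passing to a
subsequence shows that $Q_k$ is closed. If $f\notin Q_k$, separation now gives
$L\ge0$ on $Q_k$ with $L(f)<0$. By a) we have $L(1)>0$, so $L/L(1)\in S_k$. The
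other implication is the definition of $S_k$.
\end{proof}

\subsection{Convergence of the approximations}
The following lemma takes the place of Putinar's theorem.

\begin{lem}[Successive minimization]\label{lem-key}
For every $f\in\R[x]$ there is a point $a\in\K$ such that
$\min_{L\in S}L(f)=f(a)$.
\end{lem}

\begin{proof}
For $L\in S$ and $h\in\R[x]$ with $L(h^2)>0$, define the \emph{reweighting}
$L^h(u):=L(h^2u)/L(h^2)$. Call a set $T\subseteq S$ \emph{stable} if it is
nonempty, compact, and contains all reweightings of its elements. The set $S$ is
stable: it contains the evaluations at points of $\K$, it is compact, and
$h^2Q\subseteq Q$.

Let $T$ be stable and $u\in\R[x]$. Put $\lambda:=\min_{L\in T}L(u)$, and let $T'$
be the nonempty compact set of minimizers. Take $L\in T'$ and $h\in\R[x]$. For
small $t$ of either sign, $L^{1+th}$ is defined and lies in $T$, so
\[
0\le L\big((u-\lambda)(1+th)^2\big)
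=2t\,L\big((u-\lambda)h\big)+t^2L\big((u-\lambda)h^2\big).
\]
The coefficient of $t$ must vanish, that is,
\begin{equation}\label{eq-eigen}
L(uh)=\lambda L(h)\qquad\text{for all }L\in T',\ h\in\R[x].
\end{equation}
With $h^2$ in place of $h$, this gives $L^h(u)=\lambda$ whenever $L^h$ is
defined. Hence $T'$ is stable too.

Starting from $S$, perform the step $T\mapsto T'$ with $u=f,x_1,\dots,x_n$ in
turn, and pick $L$ in the last set. By the first step, $L$ minimizes $L(f)$ over
$S$. By \eqref{eq-eigen}, there is $a\in\R^n$ with $L(x_ih)=a_iL(h)$ for all $i$
and $h$. Thus $L(x^\alpha)=a^\alpha$ for all $\alpha$, and $L$ is the evaluation
at $a$. Finally $g_j(a)=L(g_j)\ge0$ for all $j$, so $a\in\K$.
\end{proof}

\begin{prop}\label{prop-limit}
We have $\conv\vv_{2d}(\K)=Y=\bigcap_{\delta\in\N}Y_\delta$.
\end{prop}

\begin{proof}
The inclusions from left to right are clear. Let $\y\in\bigcap_\delta Y_\delta$,
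and write $\y=L_\delta(\vv_{2d})$ with $L_\delta\in S_{d+\delta}$. For each
$\alpha$, the numbers $L_\delta(x^\alpha)$ are defined for large $\delta$ and
bounded by $R^{|\alpha|}$. A diagonal subsequence therefore converges pointwise
to some $L\in S$, and $L(\vv_{2d})=\y$. By Lemma~\ref{lem-key},
\[
c^\top\y=L(c^\top\vv_{2d})\ge\min_{a\in\K}c^\top\vv_{2d}(a)
\qquad\text{for every vector }c.
\]
So no hyperplane strictly separates $\y$ from $\conv\vv_{2d}(\K)$. This convex
set is compact by Carath\'eodory's theorem, and hence contains $\y$.
\end{proof}

\begin{rem}[Putinar's Positivstellensatz]
The two lemmas also prove, for our $\K$, that every polynomial $f>0$ on $\K$
lies in $Q$. Otherwise Lemma~\ref{lem-basic}\,b) gives $L_k\in S_k$ with
$L_k(f)<0$ for all large $k$, and a diagonal limit contradicts
Lemma~\ref{lem-key}. We do not need this below.
\end{rem}

\section{Optimality for Kiefer's criteria}\label{sec-opt}

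\subsection{Matrix formulation}
Let $\psi(t):=t^q/q$ if $q\ne0$ and $\psi(t):=\log t$ if $q=0$, with
$\psi(0):=-\infty$ when $q\le0$. This function is strictly increasing and
strictly concave, and $\psi'(t)=t^{q-1}$ for $t>0$. On $\nnd_N$ we have
\[
\Psi(M):=\tr\psi(M)=N\psi(\phi_q(M)),
\]
so $\Psi$ and $\phi_q$ have the same maximizers. Klein's inequality states that,
for $A\succ0$ and $B\succcurlyeq0$,
\begin{equation}\label{eq-klein}
\Psi(B)-\Psi(A)\le\tr\big(A^{q-1}(B-A)\big),
\qquad\text{with equality only if }B=A.
\end{equation}
To prove it, take orthonormal eigenbases $Au_i=a_iu_i$ and $Bw_j=b_jw_j$, and sum
the tangent line inequalities $\psi(b_j)-\psi(a_i)\le a_i^{q-1}(b_j-a_i)$ with
the weights $(u_i^\top w_j)^2$, omitting the zero weights. The weights add up to
one in each row and each column, so the sum is \eqref{eq-klein}. Equality forces
$0=(b_j-a_i)\,u_i^\top w_j=u_i^\top(B-A)w_j$ for all $i,j$, that is, $B=A$.

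\begin{lem}\label{lem-opt}
Let $\mathcal C\subset\nnd_N$ be a compact convex set containing a positive
definite matrix. Then $\phi_q$ has a unique maximizer on $\mathcal C$, and
$A\in\mathcal C$ is this maximizer if and only if
\begin{equation}\label{eq-opt}
A\succ0\qquad\text{and}\qquad
\tr\big(A^{q-1}(B-A)\big)\le0\quad\text{for all }B\in\mathcal C.
\end{equation}
\end{lem}

\begin{proof}
If \eqref{eq-opt} holds, then \eqref{eq-klein} gives $\Psi(B)<\Psi(A)$ for all
other $B\in\mathcal C$. A maximizer $A$ exists by continuity, so it remains to
show that it satisfies \eqref{eq-opt}.

Let $B\in\mathcal C$ be positive definite and $A_t:=(1-t)A+tB\succ0$, where
$0<t<1$. By \eqref{eq-klein},
$0\le\Psi(A)-\Psi(A_t)\le\tr(A_t^{q-1}(A-A_t))$. Since
$A-A_t=-\frac t{1-t}(B-A_t)$, we obtain
\[
0\ \ge\ \tr\big(A_t^{q-1}(B-A_t)\big)\ \ge\
\sum_{i=1}^N\lambda_i(A_t)^{q-1}\big(\lambda_{\min}(B)-\lambda_i(A_t)\big),
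\]
where the $\lambda_i$ are the ordered eigenvalues. As $t\to0$, the $i$th term has
a finite limit if $\lambda_i(A)>0$, and tends to $+\infty$ if $\lambda_i(A)=0$,
because $q<1$. Hence $A\succ0$, and in the limit $\tr(A^{q-1}(B-A))\le0$. This
extends to all $B\in\mathcal C$, as the positive definite elements are dense in
$\mathcal C$ by convexity.
\end{proof}

\subsection{Moment formulation}
When $M_d(\y)\succ0$, define the \emph{Christoffel polynomial} and the
\emph{dual polynomial} of $\y$ by
\[
\kappa_\y(x):=\vv_d(x)^\top M_d(\y)^{q-1}\vv_d(x),\qquad
p_\y:=\tr(M_d(\y)^q)-\kappa_\y.
\]
Both lie in $\R[x]_{2d}$. At an optimal $\y$ they are the polynomials
$p_d^\star$ and $p^\star$ of \cite{DGHHL}. For $\y,\z\in Y_0$ with
$M_d(\y)\succ0$ we have
\begin{equation}\label{eq-pairing}
L_\z(p_\y)=-\tr\big(M_d(\y)^{q-1}(M_d(\z)-M_d(\y))\big),
\qquad\text{and so}\qquad L_\y(p_\y)=0.
\end{equation}

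\begin{cor}\label{cor-opt}
Let $Z$ be $Y$ or one of the $Y_\delta$. Then $\phi_q(M_d(\cdot))$ has a unique
maximizer on $Z$, and $\y\in Z$ is this maximizer if and only if
$M_d(\y)\succ0$ and $L_\z(p_\y)\ge0$ for all $\z\in Z$.
\end{cor}

\begin{proof}
The convex set $Z$ is compact by Lemma~\ref{lem-basic}\,a) and
Proposition~\ref{prop-limit}, and the linear map $M_d$ sends it injectively into
$\nnd_N$. The uniform probability measure on $\K$ has a positive definite moment
matrix, since $\K$ has nonempty interior. Apply Lemma~\ref{lem-opt} to
$\mathcal C=M_d(Z)$ and use \eqref{eq-pairing}.
\end{proof}

\section{The ideal problem and its relaxations}\label{sec-main}

\subsection{The ideal problem}
In terms of moments, the approximate optimal design problem is
\begin{equation}\label{pb-ideal}
\rho:=\max_{\y\in Y}\ \phi_q(M_d(\y)).
\end{equation}

\begin{thm}[Equivalence theorem, {\cite[Theorem~1]{DGHHL}}]\label{th-ideal}
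Problem \eqref{pb-ideal} has a unique solution $\y^\star$. For $\y\in Y$, the
following are equivalent:
\begin{itemize}[label=$\circ$]
\item $\y=\y^\star$;
\item $M_d(\y)\succ0$ and $p_\y\ge0$ on $\K$.
\end{itemize}
Moreover, $\y^\star$ is the moment vector of a design $\mu^\star$ with at least
$\binom{n+d}{n}$ and at most $\binom{n+2d}{n}$ support points, all of which are
zeros of $p_{\y^\star}$ in $\K$.
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor-opt} with $Z=Y$. A polynomial has a nonnegative integral
against every probability measure on $\K$ exactly when it is nonnegative on
$\K$, which gives the equivalence. By Proposition~\ref{prop-limit} and
Carath\'eodory's theorem in the hyperplane $y_0=1$, the vector $\y^\star$ comes
from a design $\mu^\star$ with at most $\binom{n+2d}{n}$ points. Their number is
at least the rank of $M_d(\y^\star)$, which is $\binom{n+d}{n}$. They are zeros
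of $p_{\y^\star}$, because $p_{\y^\star}\ge0$ on $\K$ and
$\int p_{\y^\star}d\mu^\star=0$ by \eqref{eq-pairing}.
\end{proof}

\subsection{The SDP relaxations}
The relaxation of order $\delta\in\N$ is
\begin{equation}\label{pb-sdp}
\rho_\delta:=\max_{\y\in Y_\delta}\ \phi_q(M_d(\y)).
\end{equation}

\begin{thm}[Equivalence theorem for the relaxations,
{\cite[Theorem~3]{DGHHL}}]\label{th-sdp}
Let $\delta\in\N$.
\begin{enumerate}[label=\alph*)]
\item Problem \eqref{pb-sdp} has a unique solution $\y^\star_\delta$.
\item We have $M_d(\y^\star_\delta)\succ0$, $p_{\y^\star_\delta}\ge0$ on $\K$,
and $L_{\y^\star_\delta}(p_{\y^\star_\delta})=0$.
\end{enumerate}
For $\y\in Y_\delta$, the following are equivalent:
\begin{itemize}[label=$\circ$]
\item $\y=\y^\star_\delta$;
\item $M_d(\y)\succ0$ and $p_\y\in Q_{d+\delta}$.
\end{itemize}
\end{thm}

\begin{proof}
Corollary~\ref{cor-opt} with $Z=Y_\delta$ gives a). Its condition that
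$L_\z(p_\y)\ge0$ for all $\z\in Y_\delta$ means that $L(p_\y)\ge0$ for all
$L\in S_{d+\delta}$. By Lemma~\ref{lem-basic}\,b), this holds if and only if
$p_\y\in Q_{d+\delta}$. The equivalence follows, and together with
\eqref{eq-pairing} it gives b).
\end{proof}

\subsection{Asymptotics}

\begin{thm}[Convergence of the hierarchy,
{\cite[Theorem~4]{DGHHL}}]\label{th-asym}
The solutions of \eqref{pb-ideal} and \eqref{pb-sdp} have the following
properties.
\begin{enumerate}[label=\alph*)]
\item $\rho_\delta\to\rho$ as $\delta\to\infty$.
\item $\y^\star_\delta\to\y^\star$ as $\delta\to\infty$.
\item $\kappa_{\y^\star_\delta}\to\kappa_{\y^\star}$ in $\R[x]_{2d}$ as
$\delta\to\infty$.
\item For each $\delta$, we have $\y^\star_\delta=\y^\star$ if and only if
$p_{\y^\star}\in Q_{d+\delta}$. In that case $\y^\star_\delta$ is the moment
vector of the optimal design $\mu^\star$.
\end{enumerate}
\end{thm}

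\begin{proof}
The sequence $(\y^\star_\delta)$ lies in the compact set $Y_0$. Let $\z$ be a
cluster point. The sets $Y_\delta$ are closed and nested, so $\z$ lies in all of
them, and $\z\in Y$ by Proposition~\ref{prop-limit}. Since $\rho_\delta\ge\rho$
for all $\delta$, continuity gives $\phi_q(M_d(\z))\ge\rho$. Hence
$\z=\y^\star$ by uniqueness, which proves b). Claims a) and c) follow, because
$\phi_q$ and $M\mapsto M^{q-1}$ are continuous at $M_d(\y^\star)\succ0$. Claim d)
is the equivalence of Theorem~\ref{th-sdp} for $\y=\y^\star\in Y_\delta$.
\end{proof}

\begin{rem}[Rates]
Lemma~\ref{lem-key} uses compactness and gives no rate. However, if
$p_{\y^\star}+\varepsilon\in Q_{d+\delta}$, then \eqref{eq-klein} and
\eqref{eq-pairing} yield
\[
0\le N\big(\psi(\rho_\delta)-\psi(\rho)\big)
\le-L_{\y^\star_\delta}(p_{\y^\star})\le\varepsilon.
\]
So degree bounds for Putinar certificates, such as those of the recent preprints
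\cite{rates1,rates2}, translate into rates for the design problem.
\end{rem}

\begin{rem}[$E$-optimality]
The theorems of \cite{DGHHL} are stated for $q\in(-\infty,1)$, the range treated
here. Two remarks there propose an analogue for $\phi_{-\infty}=\lambda_{\min}$,
with the condition $(u^\top\vv_d)^2\le\lambda_{\min}\|u\|^2$ on $\K$ for a single
least eigenvector $u$. We do not claim this version, which can fail for a
multiple eigenvalue. On the unit disc with $d=1$ we have
$\lambda_{\min}\le\min(y_{20},y_{02})\le\frac12$, so the uniform measure on the
circle, with moment matrix $\mathrm{diag}(1,\frac12,\frac12)$, is optimal. Yet
every least eigenvector satisfies $\max_\K(u^\top\vv_1)^2=\|u\|^2$.
\end{rem}

\subsection{General regression polynomials}\label{sec-general}
Let $\mathbf F=\mathfrak A\vv_d$, where $\mathfrak A$ has $N$ linearly
independent rows. In the objective and in the definitions of $\kappa_\y$ and
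$p_\y$, replace $\vv_d$ by $\mathbf F$ and $M_d(\y)$ by
$\mathbf M_d(\y):=\mathfrak AM_d(\y)\mathfrak A^\top$. Lemma~\ref{lem-opt}
applies to $\mathcal C=\mathbf M_d(Z)$, and \eqref{eq-pairing} still holds. Only
the injectivity of $\y\mapsto\mathbf M_d(\y)$ may be lost. The three theorems
therefore hold with the same proofs, provided that uniqueness, equality and
convergence of moment vectors are read as statements about their information
matrices. The lower bound on the number of support points becomes $N$.
Carath\'eodory's theorem, applied also to
$\{\mathbf F(x)\mathbf F(x)^\top:x\in\K\}$, gives an optimal design with at most
$\min\{1+N(N+1)/2,\binom{n+2d}{n}\}$ points.

\section{Conclusion}
The guarantees of the moment hierarchy for optimal design rest on two elementary
facts. The positive functionals that minimize a polynomial are stable under
reweighting by squares, which leads to a point of the design space and hence to
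convergence. A concave function lies below its tangents, which identifies the
optimum on any compact convex set of information matrices. The two equivalence
theorems differ only in the set to which the second fact is applied.

\end{document}
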